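\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator*{\avg}{avg}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title{Fast Subspace Approximation via Markov's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives short proofs of the subspace approximation theorems of Iwen and Krahmer. Given a symmetric set of $M$ points in $\R^N$, their deterministic method finds an $O(n\log M)$-dimensional subspace containing a near-best $n$-dimensional fit for every $\ell_p$ error measure with $p>2$. We show that if points are discarded by comparison with the \emph{mean} squared residual, rather than by their position in a sorted list, then the error analysis reduces to one chain of inequalities covering all $p$. The dimension and runtime bounds are unchanged, and their unspecified constant becomes $1$. The same loop, run with a different score, gives their $O(\sqrt{n\log M})$-approximation for $p=\infty$ in $O(MN^2)$-time, without John's theorem or an algorithm for the John ellipsoid.
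\end{abstract}

\section{Introduction}

Let $P\subset\R^N$ be a set of $M$ points. The subspace approximation problem asks for an $n$-dimensional affine subspace $\cA$ which nearly minimizes the $\ell_p$-norm of the distances $d(x,\cA)$, $x\in P$. For $p=2$ one singular value decomposition (SVD) solves it. Iwen and Krahmer \cite{IK} showed that logarithmically many SVDs go a long way for all $p>2$ as well. Their main results are a dimensionality reduction theorem, stated separately for $p=\infty$ and $p<\infty$ \cite[Theorems 3 and 4]{IK}, and an approximation algorithm for $p=\infty$ \cite[Theorem 5]{IK}. We prove all three, using only the optimality of the SVD and elementary inequalities.

\subsection{Results and Earlier Work for $p=\infty$}

Semidefinite programming solves the $p=\infty$ problem to within a factor $O(\sqrt{\log M})$ \cite{VVYZ}. The faster algorithm of \cite{IK} achieves $O(\sqrt{n\log M})$. It reduces the dimension, computes an approximate John ellipsoid of the projected points by the method of \cite{TY}, takes the longest axes of that ellipsoid, and transfers the error bound back to $\R^N$. Theorem~\ref{thm:inf} below gets the same accuracy directly in $\R^N$, by finding weights for which a weighted least-squares fit is good enough. The second term of the runtime $O(MN^2+Mn^2\log^2M\cdot\log(n\log M))$ of \cite{IK} then disappears.

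The weights come from ridge leverage scores \cite{AM,CMM}, and Lemma~\ref{lem:score} is a standard property of these scores (compare \cite[Section 2]{CMM}). Esfandiari et al.\ \cite{EKMWZ} have already used an online version of them, followed by an SVD, for the $p=\infty$ problem. Their streaming algorithm has approximation factor $O(n\log^2(M\kappa))$, where $\kappa$ is a condition number. Repeatedly separating out the points of large leverage is also the idea behind the outlier removal method of Dunagan and Vempala \cite{DV}.

\subsection{Results and Earlier Work on Dimensionality Reduction}

The strategy of fitting the data, deleting the well-fitted points, and repeating is common in bicriteria approximation (see, e.g., \cite{FFSS,FL}). Its use with least-squares fits to handle every $p>2$ is due to \cite{IK}, and we keep that idea. We are not aware of a later, shorter proof of their theorems.

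What we change is the deletion rule. In \cite{IK} the residuals are sorted and a fixed fraction of the points is deleted. The analysis bounds each order statistic of the residuals using Weyl's singular value inequalities, restores the symmetry of the point set in each round, and treats $p=\infty$ and $p<\infty$ in separate lemmas, the latter by an integral estimate and its asymptotics in $p$. We instead delete a point when its squared residual is at most $\xi$ times the mean. Markov's inequality then counts the rounds, and Jensen's inequality bounds the error. The single display \eqref{eq:key} replaces the error estimates of \cite[Lemmas 2--4]{IK}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and recalls the least-squares problem. Section~\ref{sec:reduce} proves the dimensionality reduction theorem, and Section~\ref{sec:inf} treats the algorithm for $p=\infty$. The remarks and the appendix contain extensions on which neither theorem depends.

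\section{Preliminaries: Notation and Least Squares}
\label{sec:prelim}

Throughout, $n\in\{1,\dots,N\}$, and $P\subset\R^N$ is a set of $M\ge2$ points which is \emph{symmetric}, meaning $P=-P$. Subspaces are linear unless called affine, and $\Pi_\cS$ is the orthogonal projection onto $\cS$. We write $\avg_Q$ for the mean over a finite nonempty set $Q$. As in \cite{IK}, runtimes count exact arithmetic operations, with the SVD charged at its usual cost.

\subsection{Distances and Symmetry}

For $2\le p\le\infty$ let $d^{(p)}(P,\cA)$ be the $\ell_p$-norm of the vector $(d(x,\cA))_{x\in P}$. For a subspace $\cS$ of dimension at least $n$, let $d_n^{(p)}(P,\cS)$ be the infimum of $d^{(p)}(P,\cA)$ over all $n$-dimensional affine subspaces $\cA\subseteq\cS$. The optimal error is
\[
\Delta_p:=d_n^{(p)}(P,\R^N).
\]
If $\cA$ is a translate of the subspace $\cH$, then $d(x,\cH)\le\frac12\big(d(x,\cA)+d(-x,\cA)\big)$ by the triangle inequality. Since $P=-P$, this gives $d^{(p)}(P,\cH)\le d^{(p)}(P,\cA)$. Thus $\Delta_p$ is also the infimum over \emph{linear} subspaces, and by compactness it is attained by one. This is our only use of symmetry.

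\subsection{The Least-Squares Fit}

Let $Q$ be a finite nonempty set or list of vectors. Let $\lambda_1\ge\dots\ge\lambda_r>0$ be the nonzero eigenvalues of $\avg_{y\in Q}yy^{\rm T}$, with orthonormal eigenvectors $u_1,\dots,u_r$. These vectors form a basis of the span of $Q$. The \emph{least-squares subspace} $\cL$ of $Q$ is the span of $u_1,\dots,u_n$, or any $n$-dimensional subspace containing $Q$ if $r<n$. It is classical (see, e.g., \cite{GVL}) that its \emph{mean squared residual} $\mu$ satisfies
\begin{equation}
\mu:=\avg_{y\in Q}d(y,\cL)^2=\sum_{i>n}\lambda_i\ \le\ \avg_{y\in Q}d(y,\cH)^2
\quad\text{for every $n$-dimensional subspace $\cH$}.
\label{eq:ls}
\end{equation}
One SVD yields the $\lambda_i$, the $u_i$, and an orthonormal basis of $\cL$ in $O(|Q|N^2)$-time.

\section{Dimensionality Reduction}
\label{sec:reduce}

Both of our algorithms give each remaining point a score, and keep only the points whose scores are well above average. Such a process ends quickly, whatever the scores are.

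\begin{lem}
\label{lem:loop}
Let $\xi>1$ and $Q_1:=P$. While $Q_j$ is nonempty, choose a function $f_j:Q_j\to[0,\infty)$ and set
\[
Q_{j+1}:=\Big\{x\in Q_j \;:\; f_j(x)>\xi\cdot\avg_{Q_j}f_j\Big\}.
\]
Then the number $k$ of nonempty sets $Q_j$ is at most $\lceil\log_\xi M\rceil$, and $\sum_j|Q_j|\le\frac{\xi}{\xi-1}M$.
\end{lem}

\noindent\textit{Proof:} Markov's inequality gives $|Q_{j+1}|<|Q_j|/\xi$. Hence $|Q_{j+1}|<M\xi^{-j}$, which implies both claims. \qed

\medskip
Taking the score to be the squared least-squares residual gives the main theorem. Its bound \eqref{eq:main} is \cite[Theorem 3]{IK} for $p=\infty$ (read $1/\infty=0$), and is \cite[Theorem 4]{IK} with $C=1$ for $p<\infty$.

\begin{thm}
\label{thm:main}
Let $\xi>1$. A deterministic $O\big(\frac{\xi}{\xi-1}MN^2+Nn^2\log_\xi^2M\big)$-time algorithm finds an orthonormal basis of a subspace $\cS$, with $n\le\dim\cS\le n\lceil\log_\xi M\rceil$, such that for all $2\le p\le\infty$ simultaneously,
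\begin{equation}
d_n^{(p)}(P,\cS)\le\Big(1+\lceil\log_\xi M\rceil^{1/p}\sqrt\xi\Big)\,\Delta_p.
\label{eq:main}
\end{equation}
\end{thm}

\noindent\textit{Proof:} Run the loop of Lemma~\ref{lem:loop} with $f_j(x):=d(x,\cL_j)^2$, where $\cL_j$ is the least-squares subspace of $Q_j$, and let $\mu_j$ be its mean squared residual. Output $\cS:=\cL_1+\dots+\cL_k$. A point deleted in round $j$ has $d(x,\cS)^2\le f_j(x)\le\xi\mu_j$. So for any $n$-dimensional subspace $\cH$ and any $2\le p<\infty$, inequality \eqref{eq:ls} followed by Jensen's inequality gives
\begin{equation}
\sum_{x\in Q_j\setminus Q_{j+1}}d(x,\cS)^p
\ \le\ |Q_j|\,(\xi\mu_j)^{p/2}
\ \le\ |Q_j|\Big(\xi\avg_{x\in Q_j}d(x,\cH)^2\Big)^{p/2}
\ \le\ \xi^{p/2}\sum_{x\in P}d(x,\cH)^p.
\label{eq:key}
\end{equation}
Summing over the $k$ rounds, we obtain
\begin{equation}
d^{(p)}(P,\cS)\le k^{1/p}\sqrt\xi\cdot d^{(p)}(P,\cH),
\label{eq:fit}
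\end{equation}
and letting $p\to\infty$ extends this to $p=\infty$.

Now fix $p$, choose $\cH$ with $d^{(p)}(P,\cH)=\Delta_p$, and project it into $\cS$ as in \cite{IK}. The image $\Pi_\cS\cH$ lies in an $n$-dimensional subspace of $\cS$, and
\[
d(x,\Pi_\cS\cH)\le\|x-\Pi_\cS x\|_2+\|\Pi_\cS(x-\Pi_\cH x)\|_2\le d(x,\cS)+d(x,\cH).
\]
Taking $\ell_p$-norms over $P$ and applying \eqref{eq:fit} proves \eqref{eq:main}.

Round $j$ costs $O(|Q_j|N^2)$, and Lemma~\ref{lem:loop} bounds the total. If $k\ge2$, merging the $k$ bases by Gram--Schmidt costs a further $O(Nn^2k^2)$, where $k\le2\log_\xi M$. \qed

\begin{rem}
\label{rem:nolog}
The logarithm in \eqref{eq:main} can be removed. Appendix~\ref{app} shows that the same subspace satisfies $d_n^{(p)}(P,\cS)\le(1+\sqrt{2\xi})\,\Delta_p$ for all $p>2$.
\end{rem}

\section{A Direct Algorithm for $p=\infty$}
\label{sec:inf}

To end up with exactly $n$ dimensions we need a score which controls the distance from a point to \emph{every} subspace. In the notation of \eqref{eq:ls}, define the ridge leverage score
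\[
s_Q(x):=\sum_{i=1}^r\frac{\langle x,u_i\rangle^2}{\lambda_i+\mu},\qquad x\in Q.
\]

\begin{lem}
\label{lem:score}
We have $\avg_Q s_Q\le n+1$. Moreover, for every $x\in Q$ and every subspace $\cA$,
\[
d(x,\cA)^2\le s_Q(x)\Big(\mu+\avg_{y\in Q}d(y,\cA)^2\Big).
\]
\end{lem}

\noindent\textit{Proof:} The mean of $s_Q$ is $\sum_i\lambda_i/(\lambda_i+\mu)$. The terms with $i\le n$ are at most $1$ each, and the others sum to at most $1$ because $\mu=\sum_{i>n}\lambda_i$.

For the second claim we may assume $x\notin\cA$. Let $v\perp\cA$ be the unit vector in the direction of $x-\Pi_\cA x$. Since $x$ lies in the span of the $u_i$, the Cauchy--Schwarz inequality gives
\[
d(x,\cA)^2=\langle x,v\rangle^2\le s_Q(x)\sum_{i=1}^r(\mu+\lambda_i)\langle u_i,v\rangle^2
\le s_Q(x)\Big(\mu+\avg_{y\in Q}\langle y,v\rangle^2\Big).
\]
Finally, $|\langle y,v\rangle|\le d(y,\cA)$ for every $y$. \qed

\medskip
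The next result contains \cite[Theorem 5]{IK}.

\begin{thm}
\label{thm:inf}
A deterministic $O(MN^2)$-time algorithm finds an $n$-dimensional subspace $\cA$ with
\[
d^{(\infty)}(P,\cA)\le\sqrt{2(n+1)\big(\lceil\log_2M\rceil+1\big)}\cdot\Delta_\infty\le5\sqrt{n\ln M}\cdot\Delta_\infty.
\]
\end{thm}

\noindent\textit{Proof:} Run the loop of Lemma~\ref{lem:loop} with $\xi=2$ and $f_j:=s_{Q_j}$. Output the $n$-dimensional subspace $\cA$ which minimizes
\[
F(\cA):=\sum_{j=1}^k\avg_{y\in Q_j}d(y,\cA)^2.
\]
This is the least-squares subspace of the list of vectors $y/\sqrt{|Q_j|}$, where $j\le k$ and $y\in Q_j$. The list has at most $2M$ entries, so the loop and the final fit each cost $O(MN^2)$.

Comparison with a subspace attaining $\Delta_\infty$ shows that $F(\cA)\le k\Delta_\infty^2$, and that the mean squared residual $\mu_j$ of each $Q_j$ is at most $\Delta_\infty^2$. Every $x\in P$ is deleted in some round $j$, and then $s_{Q_j}(x)\le2(n+1)$. By Lemma~\ref{lem:score},
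\[
d(x,\cA)^2\le2(n+1)\big(\mu_j+F(\cA)\big)\le2(n+1)(k+1)\,\Delta_\infty^2.
\]
To finish, use $n+1\le2n$ and $k+1\le\lceil\log_2M\rceil+1\le3\log_2M$. \qed

\begin{rem}
The randomized speedups noted in \cite{IK} carry over. Assume $M\ge N$ as there, take $\xi=2$, and let $\tilde O$ hide logarithmic factors. By \cite[Theorem 10.5]{HMT}, if $X\in\R^{N\times m}$, if $a,b\ge2$ are integers with $a+b\le\min\{N,m\}$, and if $G\in\R^{m\times(a+b)}$ is standard Gaussian, then
\[
\mathbb{E}\,\|X-\Pi_{{\rm range}(XG)}X\|_F\le\Big(1+\frac{a}{b-1}\Big)^{1/2}\Big(\sum_{i>a}\sigma_i(X)^2\Big)^{1/2}.
\]
Apply this to the matrix with columns $Q_j$, taking $a=n+1$ and $b=n+2$. In $O(|Q_j|Nn)$-time we get a subspace of dimension at most $2n+3$ which, with probability at least $1/2$, has mean squared residual at most $8$ times the optimum in \eqref{eq:ls}. (If $\min\{N,|Q_j|\}<2n+3$, use the span of $Q_j$.) Let $\cL_j$ be the best of $\lceil\log_2(\lceil\log_2M\rceil/\delta)\rceil$ independent trials, enlarged to dimension $n$ if necessary. With probability at least $1-\delta$ the proof of Theorem~\ref{thm:main} then goes through with $\sqrt{8\xi}$ in place of $\sqrt\xi$. It gives $\dim\cS=O(n\log M)$ in $\tilde O(MNn)$-time.

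For $p=\infty$, next apply Theorem~\ref{thm:inf} to $\Pi_\cS P$ in the coordinates of $\cS$, which also costs $\tilde O(MNn)$. Projection does not increase $\Delta_\infty$, and $d(x,\cA)\le d(x,\cS)+d(\Pi_\cS x,\cA)$. The resulting error is therefore at most $(4+5\sqrt{n\ln M})\,\Delta_\infty$.
\end{rem}

\appendix

\section{Proof of Remark~\ref{rem:nolog}}
\label{app}

We use the stopping-time argument familiar from maximal inequalities. Keep the notation of the proof of Theorem~\ref{thm:main}, and set $g(x):=d(x,\cS)^2$ and $h(x):=d(x,\cH)^2$ for $x\in P$. We claim that for every $t>0$,
\begin{equation}
\sum_{g(x)>\xi t}g(x)\le2\sum_{h(x)>t/2}h(x).
\label{eq:weak}
\end{equation}
If no $\mu_j$ exceeds $t$, the left side is empty. Otherwise let $j$ be the first round with $\mu_j>t$. Points deleted before round $j$ have $g(x)\le\xi t$, so the left side is at most $\sum_{x\in Q_j}g(x)\le|Q_j|\mu_j$. By \eqref{eq:ls} and $t<\mu_j$,
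\[
|Q_j|\mu_j\le\sum_{x\in Q_j}h(x)\le\tfrac12|Q_j|\mu_j+\sum_{h(x)>t/2}h(x),
\]
and \eqref{eq:weak} follows.

For $2<p<\infty$ put $q:=p/2$, multiply \eqref{eq:weak} by $(q-1)t^{q-2}$, and integrate over $t>0$. The result is $\xi^{1-q}\sum_Pg^q\le2^q\sum_Ph^q$, that is,
\[
d^{(p)}(P,\cS)\le\sqrt2\,\xi^{1/2-1/p}\,d^{(p)}(P,\cH).
\]
Using this in place of \eqref{eq:fit} proves the remark for finite $p$. The case $p=\infty$ is already contained in \eqref{eq:main}. \qed

\end{document}
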